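\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cat}{{}^\frown}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Discrete metric spaces and the dentability index]{A short proof that free spaces over countable complete discrete metric spaces have arbitrarily high dentability index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Basset, Lancien and Proch\'azka proved that for every countable ordinal $\xi$ there is a countable complete discrete metric space whose Lipschitz-free space has dentability index greater than $\xi$. We give a short and elementary proof. The metric space is a subset of a Hilbert space defined by one formula, and the index is estimated by a single induction with a trivial limit step. We also recover the consequences of the theorem, among them the existence of uncountably many pairwise non-isomorphic free spaces over countable complete discrete metric spaces.
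\end{abstract}

\maketitle

\section{Introduction}

Very different metric spaces can have isomorphic Lipschitz-free spaces (free spaces, for short), and large families of pairwise non-isomorphic free spaces are not easy to produce. An uncountable family of separable ones was found in \cite{HLP}, over compact metric spaces homeomorphic to the Cantor set. Basset \cite{Basset} obtained such a family over countable complete metric spaces, by means of the weak-fragmentability index; see also \cite{BLP2} for metric aspects of indices of this kind. Then Basset, Lancien and Proch\'azka \cite{BLP} showed that the metric spaces can in addition be discrete. They established the following facts about the class $\mathcal C$ of countable complete discrete metric spaces:
\begin{itemize}
\item the spaces $\F(M)$, $M\in\mathcal C$, fall into uncountably many isomorphism classes;
\item no complete separable purely 1-unrectifiable metric space contains a bi-Lipschitz copy of every member of $\mathcal C$;
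\item for some $M\in\mathcal C$, the space $\F(M)$ embeds into no free space over a uniformly discrete metric space.
\end{itemize}
All three rest on their main theorem \cite[Theorem 4.1]{BLP}: the dentability indices $D(\F(M))$, $M\in\mathcal C$, have no countable upper bound. The purpose of this note is to give a simpler proof of that theorem (Theorem~\ref{thm:main}).

We know of two earlier approaches. In \cite{BLP} the spaces are built by transfinite recursion. At a limit stage one takes long chains of earlier spaces, deletes the points near their ends and glues the results in parallel, while an infinite product controls the accumulated loss. Discreteness, completeness and the index each require a transfinite induction, and the last one uses auxiliary results on chains and on convex combinations of derived sets. Later, Smith \cite{Smith} proved that a separable Banach space containing every $\F(M)$, $M\in\mathcal C$, contains every separable Banach space, which also leads to the three facts above. He attaches a metric space to each tree on $\omega$ and concludes by descriptive set theory, using Polish codings of metric and Banach spaces, the analyticity of embeddability, and the fact that the set of well-founded trees is not Borel.

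Our proof needs neither a recursive construction nor descriptive set theory. We place a copy of the dyadic grid of step $2^{-n}$ at every node of length $n$ in the tree of decreasing sequences of ordinals below $\xi$, and we put the copy at a child at distance $4^{-n-1}$ from the copy at its parent. A molecule spanned by neighbouring grid points can be moved to any child at cost $2^{-n-1}$, and there it splits into two molecules at distance $2$. The costs are summable, so they are absorbed by doubling the unit ball.

Several ingredients have antecedents. Splitting a molecule at a midpoint is the mechanism of \cite[Lemmas 2.4 and 4.5]{BLP}. Our space is a variant of those in \cite[Section 3]{Smith}, where a tree with geometrically decreasing weights is combined with a second metric coordinate, and completeness follows from well-foundedness. Smith's spaces have one point at each node, whereas we use a whole grid and let the weights decrease faster than its step. Absorbing summable errors in an approximate tree of vectors is a classical device, see \cite{KR}. What we add is the direct estimate of Proposition~\ref{p:index}, which this choice makes possible.

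The proof of Theorem~\ref{thm:main} occupies Sections~\ref{s:construction} and~\ref{s:properties} and uses only definitions. The three facts above are deduced in Section~\ref{s:applications}. We do not revisit the other part of \cite{BLP}, which determines the possible indices of free spaces over uniformly discrete spaces, and we do not use it.

\section{Preliminaries}

\subsection{Lipschitz-free spaces}

Banach spaces are real, and $B_X$ is the closed unit ball of $X$. Let $M$ be a metric space with a base point. We write $\Lip_0(M)$ for the space of real Lipschitz functions on $M$ that vanish at the base point, normed by the Lipschitz constant, and $\delta(p)\in\Lip_0(M)^*$ for the evaluation at $p\in M$. The \emph{free space} $\F(M)$ is the closed linear span of $\delta(M)$. The map $\delta$ is an isometry and $\F(M)^*=\Lip_0(M)$.

In the applications we also use that $\F(M)$ does not depend on the base point, up to isometry, and that a bi-Lipschitz embedding of $M$ into $N$ induces an isomorphic embedding of $\F(M)$ into $\F(N)$. See \cite[Chapter 3]{Weaver} for these facts.

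\subsection{The dentability index}

Let $C$ be a bounded subset of a Banach space $X$ and let $\eps>0$. We denote by $d_\eps(C)$ the set of those $z\in C$ such that every open half-space containing $z$ meets $C$ in a set of diameter at least $\eps$. This operation is iterated by
\[
d_\eps^0(C)=C,\qquad d_\eps^{\alpha+1}(C)=d_\eps(d_\eps^\alpha(C)),\qquad d_\eps^\alpha(C)=\bigcap_{\beta<\alpha}d_\eps^\beta(C)\quad(\alpha\text{ limit}).
\]
Clearly $d_{\lambda\eps}^\alpha(\lambda C)=\lambda\, d_\eps^\alpha(C)$ for $\lambda>0$. Let $D(X,\eps)$ be the least $\alpha$ with $d_\eps^\alpha(B_X)=\emptyset$, or $\infty$ if there is none. The \emph{dentability index} of $X$ is $D(X)=\sup_{\eps>0}D(X,\eps)$.

\subsection{The Radon--Nikod\'ym property}

The following standard facts are needed only for the applications; see \cite{DU,Lancien}.
\begin{enumerate}
\item[(F1)] If $Y$ embeds isomorphically into $X$, then $D(Y)\le D(X)$.
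\item[(F2)] Finite-dimensional spaces have the Radon--Nikod\'ym property (RNP), and the RNP passes to isomorphic copies, closed subspaces and countable $\ell_1$-sums.
\item[(F3)] If $X$ is separable and has the RNP, then $D(X)<\omega_1$.
\end{enumerate}
A metric space is \emph{purely 1-unrectifiable} (p-1-u) if it contains no bi-Lipschitz copy of a compact subset of $\R$ of positive measure. Every countable metric space is p-1-u. Corollaries~\ref{c:universal} and~\ref{c:embedding} use \cite[Theorem C]{AGPP}:
\begin{enumerate}
\item[(F4)] A complete metric space $N$ is p-1-u if and only if $\F(N)$ has the RNP.
\end{enumerate}

\section{Countable complete discrete metric spaces}

Here is the theorem of \cite{BLP}, with the additional information that the examples can be found in a Hilbert space.

\begin{theorem}\label{thm:main}
For every countable ordinal $\xi$ there is a countable, complete and discrete subset $M_\xi$ of a Hilbert space such that $d_{1/2}^{\xi}(B_{\F(M_\xi)})\neq\emptyset$. In particular, $D(\F(M_\xi))>\xi$.
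\end{theorem}

\subsection{Construction of the spaces}\label{s:construction}

Fix $\xi<\omega_1$. Let $T$ be the set of finite sequences $s=(\alpha_1,\dots,\alpha_n)$ of ordinals with $\xi>\alpha_1>\dots>\alpha_n$, the empty sequence included. We write $|s|=n$ and $\min s=\alpha_n$, with the convention $\min\emptyset=\xi$. The one-step extensions of $s$ in $T$ are the sequences $s\cat\alpha$ with $\alpha<\min s$.

Let $(e_\alpha)_{\alpha<\xi}$ be the unit vector basis of $\ell_2(\xi)$, and put
\[
v_s=\sum_{k=1}^{n}4^{-k}e_{\alpha_k},\qquad G_n=[0,1]\cap 2^{-n}\Z .
\]
Our metric space is
\[
M=M_\xi=\big\{(x,v_s):\ s\in T,\ x\in G_{|s|}\big\}\subset\R\oplus_2\ell_2(\xi),
\]
with the distance given by the norm and with base point $(0,0)$.

\subsection{\texorpdfstring{Properties of $M_\xi$}{Properties of the spaces}}\label{s:properties}

\begin{proposition}\label{p:discrete}
The space $M$ is countable, complete and discrete.
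\end{proposition}

\begin{proof}
Countability is clear. For $s\in T$, let $M^s$ consist of the points $(x,v_t)\in M$ such that $t$ equals or extends $s$. Then
\begin{equation}\label{eq:pieces}
M^s=\big(G_{|s|}\times\{v_s\}\big)\cup\bigcup_{\alpha<\min s}M^{s\cat\alpha},
\end{equation}
and these pieces are at mutual distance at least $4^{-|s|-1}$. Indeed, the $e_\alpha$-coordinate equals $4^{-|s|-1}$ on $M^{s\cat\alpha}$, while it vanishes on $G_{|s|}\times\{v_s\}$ and on $M^{s\cat\beta}$ for every $\beta<\alpha$.

Suppose that $M$ contains a Cauchy sequence of pairwise distinct points. If a tail of it lies in $M^s$, then a further tail lies in a single piece of \eqref{eq:pieces}. The first piece is finite, so this tail lies in $M^{s\cat\alpha}$ for some $\alpha<\min s$. Starting from $M^\emptyset=M$, we obtain an infinite strictly decreasing sequence of ordinals, which is absurd. Hence $M$ has no Cauchy sequence of pairwise distinct points, that is, $M$ is complete and discrete.
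\end{proof}

Let $B=B_{\F(M)}$. For $s\in T$ and $a<b$ in $G_{|s|}$, consider the molecule
\[
m_s(a,b)=\frac{\delta(b,v_s)-\delta(a,v_s)}{b-a},
\]
which has norm one. For $\alpha\le\xi$, let $C_\alpha$ be the set of all $z\in\F(M)$ such that
\begin{equation}\label{eq:C}
\norm{z-m_s(a,b)}\le 1-2^{-|s|}
\end{equation}
for some $s\in T$ with $\min s\ge\alpha$ and some consecutive points $a<b$ of $G_{|s|}$.

\begin{proposition}\label{p:index}
For every $\alpha\le\xi$ we have $C_\alpha\subset d_1^\alpha(2B)$.
\end{proposition}

\begin{proof}
We argue by induction on $\alpha$. The sets $C_\alpha$ are contained in $2B$ and decrease with $\alpha$, which settles the case $\alpha=0$ and the limit case.

Assume the inclusion for some $\alpha<\xi$. Let $z\in C_{\alpha+1}$, choose $s,a,b$ as in \eqref{eq:C} with $\min s>\alpha$, and put $n=|s|$ and $t=s\cat\alpha\in T$. Since $b-a=2^{-n}$ and $\norm{v_s-v_t}=4^{-n-1}$, we have
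\[
\norm{m_s(a,b)-m_t(a,b)}\le 2^n\cdot2\cdot4^{-n-1}=2^{-n-1}.
\]
Thus $y=z-m_t(a,b)$ satisfies $\norm{y}\le1-2^{-n}+2^{-n-1}=1-2^{-|t|}$. The point $c=\frac{a+b}2$ belongs to $G_{|t|}$, and its neighbours there are $a$ and $b$. Therefore
\[
z_0=y+m_t(a,c)\quad\text{and}\quad z_1=y+m_t(c,b)
\]
belong to $C_\alpha$, and $z=\frac12(z_0+z_1)$. The function $(x,v)\mapsto|x-c|-c$ lies in the unit ball of $\Lip_0(M)$, and it takes the value $-1$ on $m_t(a,c)$ and $1$ on $m_t(c,b)$. Hence $\norm{z_1-z_0}\ge2$, and so $\norm{z-z_0}=\norm{z-z_1}\ge1$.

By the induction hypothesis, $z$, $z_0$ and $z_1$ all lie in $d_1^\alpha(2B)$. An open half-space containing $z$ contains $z_0$ or $z_1$, so it meets $d_1^\alpha(2B)$ in a set of diameter at least $1$. This means that $z\in d_1^{\alpha+1}(2B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The space $M_\xi$ is countable, complete and discrete by Proposition~\ref{p:discrete}. Since $m_\emptyset(0,1)\in C_\xi$, Proposition~\ref{p:index} gives $\frac12m_\emptyset(0,1)\in d_{1/2}^\xi(B)$.
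\end{proof}

\begin{remark}
The constant $\frac12$ can be replaced by any number in $(0,1)$. If the vectors $v_s$ and the right-hand side of \eqref{eq:C} are multiplied by $\theta>0$, the same proof gives $C_\alpha\subset d_1^\alpha((1+\theta)B)$, and so $d_{1/(1+\theta)}^\xi(B)\ne\emptyset$.
\end{remark}

\begin{remark}
The Hilbert space can be replaced by any infinite-dimensional Banach space $Y$. Choose $e\in Y$ and $e^*\in Y^*$ of norm one with $e^*(e)=1$. By Riesz's lemma, there are unit vectors $(e_\alpha)_{\alpha<\xi}$ in $\ker e^*$ at mutual distance at least $1$. Use the points $xe+v_s$ in place of $(x,v_s)$. The projection onto $\ker e^*$ along $e$ has norm at most $2$, so for $|s|=n$ the pieces of \eqref{eq:pieces} are at mutual distance at least
\[
\tfrac12\Big(4^{-n-1}-2\sum_{k\ge n+2}4^{-k}\Big)=\tfrac16\,4^{-n-1}.
\]
This suffices for Proposition~\ref{p:discrete}. The proof of Proposition~\ref{p:index} is unchanged, with $|e^*(\cdot)-c|-c$ as the test function.
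\end{remark}

\subsection{Applications}\label{s:applications}

The corollaries below are \cite[Corollaries 4.6--4.8]{BLP}. For the first one we need to know that $D(\F(M_\xi))$ is countable. This follows from (F3) and (F4), but for our spaces the decomposition \eqref{eq:pieces} makes the deep result (F4) unnecessary.

\begin{proposition}\label{p:RNP}
The space $\F(M_\xi)$ has the RNP.
\end{proposition}

\begin{proof}
Since $\norm{v_s}\le\frac13$, the diameter of $M$ is less than $2$. We may therefore add a new base point $*$ at distance $1$ from every point of $M$. For $A\subset M$, write $X(A)=\F(A\cup\{*\})$.

Fix $s\in T$, let $(A_i)$ be the pieces of \eqref{eq:pieces}, and let $S\colon\big(\sum_iX(A_i)\big)_{\ell_1}\to X(M^s)$ be the summation operator. Its adjoint sends a function to the family of its restrictions to the sets $A_i\cup\{*\}$, so $S^*$ is injective. It is also onto. Indeed, $1$-Lipschitz functions on the sets $A_i\cup\{*\}$ that vanish at $*$ are bounded by $1$, so together they define a $(2\cdot4^{|s|+1})$-Lipschitz function on $M^s\cup\{*\}$. Hence $S$ is an isomorphism.

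Thus $X(M^s)$ is isomorphic to the $\ell_1$-sum of a finite-dimensional space and the spaces $X(M^{s\cat\alpha})$, $\alpha<\min s$. By (F2) and induction on $\min s$, every $X(M^s)$ has the RNP. Finally, $\F(M)$ embeds into $X(M^\emptyset)$.
\end{proof}

\begin{corollary}\label{c:many}
The free spaces over countable complete discrete metric spaces fall into uncountably many isomorphism classes.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, Proposition~\ref{p:RNP} and (F3), we have $\xi<D(\F(M_\xi))<\omega_1$ for all $\xi<\omega_1$. So $D(\F(M_\xi))$ takes uncountably many values, and $D$ is an isomorphic invariant by (F1).
\end{proof}

\begin{corollary}\label{c:universal}
For every complete separable p-1-u metric space $N$, some countable complete discrete metric space admits no bi-Lipschitz embedding into $N$.
\end{corollary}

\begin{proof}
By (F3) and (F4), the ordinal $\xi=D(\F(N))$ is countable. By (F1) and Theorem~\ref{thm:main}, $\F(M_\xi)$ does not embed into $\F(N)$.
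\end{proof}

\begin{corollary}\label{c:embedding}
For every sufficiently large $\xi<\omega_1$, the space $\F(M_\xi)$ does not embed isomorphically into $\F(N)$ when $N$ is uniformly discrete, or proper and p-1-u. Moreover, it is not isomorphic to the free space over any proper metric space.
\end{corollary}

\begin{proof}
Let $U$ be the set of integer-valued sequences in $c_0$. It is countable and complete, so $\eta=D(\F(U))$ is countable by (F3) and (F4). Let $\xi\ge\max\{\eta,\omega^2\}$.

Suppose that $N$ is uniformly discrete. A separable subspace of $\F(N)$ lies in $\F(N_0)$ for some countable $N_0\subset N$. Every separable metric space bi-Lipschitz embeds into $c_0$ \cite{Aharoni}, and after a dilation we may assume that the image of $N_0$ is $2$-separated. Rounding each coordinate to a nearest integer changes distances by at most $1$, so $N_0$ bi-Lipschitz embeds into $U$. Hence every separable subspace of $\F(N)$ has index at most $\eta$, whereas $D(\F(M_\xi))>\eta$.

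Suppose that $N$ is proper and p-1-u. We argue as in \cite{BLP}. By \cite[Theorem 3.2]{AGPP} and \cite{Dalet}, $\F(N)$ is isomorphic to the dual of a subspace of $c_0$. Such a dual has dentability index at most $\omega^2$, even if only weak$^*$ open half-spaces are allowed \cite{HL}. Since $D(\F(M_\xi))>\omega^2$, there is again no embedding.

Finally, if $N$ is proper and $\F(N)$ is isomorphic to $\F(M_\xi)$, then $N$ is p-1-u by Proposition~\ref{p:RNP} and (F4), and this case has just been excluded.
\end{proof}

\end{document}
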